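\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\matP}{\mathbb{P}}
\newcommand{\matE}{\mathbb{E}}

\title{Half-spaces, brackets and random contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 60G50}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sisto's theorem that (weakly) contracting elements are exponentially generic for random walks. An element that maps a certain half-space deep inside itself is weakly contracting. A random cyclic word has a conjugate with this property unless all of its marked letters cancel in pairs, and a union bound over bracketings shows that this is exponentially unlikely. The proof works for arbitrary path systems, includes the WPD property, and needs no symmetry or moment assumption.
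\end{abstract}

\maketitle

\section{Introduction}

An isometry of a metric space is \emph{contracting}, in the sense of Sisto \cite{Sis}, if it translates along a quasi-geodesic axis onto which the space can be projected, in such a way that a preferred path between points with distant projections has to visit both projections. The preferred paths form a \emph{path system}. When the group does not act properly, one also asks for the WPD property of \cite{BF} and speaks of \emph{weakly contracting} elements. Pseudo-Anosov mapping classes, rank one isometries and fully irreducible elements of $Out(F_n)$ all fit into this framework.

The purpose of this note is to give a simple proof of the following theorem.

\begin{thm}\label{main}
Let $G$ be a group with a weak path system (resp.\ path system). Let $H<G$ be a countable subgroup which is not virtually cyclic and contains a weakly contracting (resp.\ contracting) element. Let $\nu$ be a probability measure whose support generates $H$ as a semigroup, and let $X_n$ have law $\nu^{*n}$. Then there is $C_0$ such that, for all $n$,
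$$\matP[X_n\text{ is not weakly contracting (resp.\ contracting)}]\leq C_0e^{-n/C_0}.$$
\end{thm}

The main theorem of \cite{Sis} (Theorem 1.4 in the arXiv version) is the case of a simple random walk on a finitely generated $H$. We deduce Theorem \ref{main} from a statement about words in which only some of the letters are random.

\begin{thm}\label{words}
For $G$ and $H$ as above, there are $s_1,\dots,s_M\in H$, all conjugate in $H$, with the following property. If $T\geq 0$, $u_0,\dots,u_T\in G$ are arbitrary, and $J_1,\dots,J_T$ are independent and uniform in $\{1,\dots,M\}$, then
$$\matP[u_0s_{J_1}u_1\cdots s_{J_T}u_T\text{ is not weakly contracting}]\leq 2^{1-T}.$$
\end{thm}

The proof imitates cyclic reduction in a free group. We say that two letters cancel if a certain inclusion between half-spaces fails, and we choose the $s_j$ so that two random letters cancel with probability at most $1/16$, whatever is written between them. Write a word with $2k$ random letters around a circle, and pair off neighbouring letters that cancel for as long as possible. If any letter survives, then ping-pong shows that the product is weakly contracting. There are at most $4^k$ ways to pair off all the letters, and each of them occurs with probability at most $16^{-k}$.

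For mapping class groups, exponential genericity of pseudo-Anosovs goes back to Rivin \cite{Riv} and Maher \cite{Mah}. The proof in \cite{Sis} goes through the elementary closure $E(g)$, a concatenation lemma, free subgroups, Kesten's theorem and a series of conditional estimates on projections. Maher and Tiozzo \cite{MT1,MT2} treated actions on hyperbolic spaces using boundary theory and matching estimates, and obtained exponential genericity of WPD elements for bounded measures.

The closest approach to ours, and the simplest one we know of, is Gou\"ezel's method of pivotal times \cite{Gou}. Choi \cite{Cho} used it to prove exponential genericity, with no moment assumption, of elements that are contracting for closest point projections in a geodesic space. In that method one defines pivotal times inductively, shows that they are stable under resampling, and compares their number with a random walk on $\Z$. A further argument aligns the end of the word with its beginning, and local-to-global lemmas turn alignment into contraction. Here a single union bound replaces the pivotal times, and the word is cyclic from the start. No local-to-global lemma is needed, because inclusion of sets is transitive. On the other hand, \cite{Gou,Cho} also give sharp lower bounds on displacement and translation length, and do not assume WPD; we do not pursue this.

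Several ingredients are borrowed, although we prove everything that we use. The $s_j$ play the role of the Schottky sets of \cite{BMSS}. Extracting them from a convolution power and freezing all other steps is done as in \cite{Gou}. Recognizing contracting and WPD elements by their action on nested half-spaces comes from cube complexes \cite{CS,Gen1,Gen2} and curtains \cite{PSZ,PZ}. Lemma \ref{behr} is a version of the Behrstock inequality \cite{Beh}, and counts like the one in Lemma \ref{count} appear in \cite[Section 4]{Sis} and \cite{MT1,MT2}. Counting bracketings is a classical way to bound the number of trivial words in a free group, see \cite{BS}, and see \cite{AMSW} for cyclic words. Our contribution is to make this count work with arbitrary group elements between the letters, and to derive all the geometry it needs from one height function.

\subsection*{Outline}
In Section \ref{defs} we recall the definitions and construct the height function. Section \ref{recog} gives the criterion for being weakly contracting, and Section \ref{letters} constructs the $s_j$. Both theorems are proved in Section \ref{walks}, which uses only the statements of Propositions \ref{skewer} and \ref{schottky}.

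\section{Definitions and basic facts}\label{defs}

The definitions are those of \cite[Section 2]{Sis}. Let $X$ be a metric space, and write $B_r(x)$ for closed balls.

\begin{defn}
A \emph{path system} in $X$ is a family of quasi-geodesics with uniform constants, called \emph{special paths}, which is closed under taking subpaths and joins any two points. A map $\pi:X\to A\subseteq X$ is a \emph{projection} with constant $C$ if
\begin{enumerate}
\item $d(x,\pi(x))\leq C$ for $x\in A$, and
\item whenever $d(\pi(x),\pi(y))\geq C$, every special path from $x$ to $y$ passes within distance $C$ of both $\pi(x)$ and $\pi(y)$.
\end{enumerate}
The set $A$ is \emph{contracting} if it admits a projection. It is \emph{Morse} if quasi-geodesics with endpoints on $A$ stay in a neighbourhood of $A$ whose radius depends only on their constants.
\end{defn}

\begin{defn}
A \emph{weak path system} on a group $G$ is an isometric action of $G$ on $X$ preserving a path system. An \emph{axis} for $g\in G$ is a non-empty $g$-invariant contracting set on which $\langle g\rangle$ acts coboundedly. An infinite order element $g$ is \emph{weakly contracting} if it has an axis and is \emph{WPD}. The latter means that the orbits of $\langle g\rangle$ are Morse quasi-geodesics and that, for all $x\in X$ and $r\geq0$, there is $N\in\N$ such that only finitely many elements of $G$ move both $x$ and $g^Nx$ by at most $r$.

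If the action is proper, meaning that all the sets $\{a\in G:d(x,ax)\leq r\}$ are finite, it is called a \emph{path system} on $G$. In this case $g$ is \emph{contracting} if it has an axis and its orbits are bi-infinite quasi-geodesics.
\end{defn}

Both properties are invariant under conjugation. It is convenient to make paths discrete. Sample each special path at unit time intervals and at its final point, and allow the resulting sequences to be read in either direction. This changes projection constants, but not which maps are projections. So we assume that special paths are finite sequences $z_0,\dots,z_l$, that they can be reversed, and that for a fixed $\mu\geq1$
\begin{equation}\label{qg}
|i-j|/\mu-\mu\leq d(z_i,z_j)\leq\mu|i-j|.
\end{equation}
A special path from $x$ to $y$ then has at most $\mu d(x,y)+\mu^2$ steps, and diameter at most $\mu^2d(x,y)+\mu^3$.

The next lemma is standard, cf.\ \cite[Section 2]{Sis} and \cite[Proposition 2.5]{Leg}.

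\begin{lemma}\label{basic}
Let $\pi$ be a projection on $A$ with constant $C\geq1$. There is $c=c(\mu,C)$ such that
\begin{enumerate}
\item $d(\pi(x),\pi(y))\leq c\,d(x,y)+c$ and $d(x,\pi(x))\leq c\,d(x,A)+c$ for all $x,y$;
\item $d(\pi(x),\pi'(x))\leq c$ for all $x$ and every projection $\pi'$ on $A$ with constant $C$.
\end{enumerate}
Moreover, $A$ is Morse.
\end{lemma}

\begin{proof}
(1) The diameter bound gives $d(\pi(x),\pi(y))\leq\mu^2d(x,y)+\mu^3+2C$. For the second inequality, use $d(x,\pi(x))\leq d(x,y)+C+d(\pi(y),\pi(x))$ for $y\in A$.

(2) Follow a special path from $x$ to $A$ until it first comes within distance $C$ of $A$. Let $z$ be the preceding point, or $z=x$ if there is none. Then $d(\pi(x),\pi(z))\leq C$ and $d(z,A)\leq C+\mu$. By (1), $\pi(x)$ is uniformly close to $z$, and $z$ does not depend on $\pi$.

Finally, let $(q_i)$ be a finite sequence with endpoints on $A$ satisfying \eqref{qg} with some $\lambda\geq 1$ in place of $\mu$. Put $S=\lceil2\lambda C\rceil$ and $D=\mu^2\lambda S+\mu^3+C$. If $d(q_i,A)>D$ and $|i-j|\leq S$, then a special path from $q_i$ to $q_j$ stays farther than $C$ from $A$, so $d(\pi(q_i),\pi(q_j))\leq C$. Hence a maximal run $q_i,\dots,q_j$ of points farther than $D$ from $A$ satisfies
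$$\frac{j-i}{\lambda}-\lambda\leq d(q_i,q_j)\leq C\Big(\frac{j-i}{S}+1\Big)+2c(D+\lambda+1).$$
As $C/S\leq1/(2\lambda)$, this bounds $j-i$, and hence the distance from $A$ of all points of the run.
\end{proof}

The orbits of an element lie at finite Hausdorff distance from its axis, so they are Morse too. For a proper action, therefore, contracting and weakly contracting mean the same thing, and it is enough to treat weak path systems.

\emph{From now on we fix a weak path system on $G$, a subgroup $H$ as in Theorem \ref{main}, a weakly contracting element $g\in H$ with axis $A$, and a point $o\in A$.}

\begin{lemma}[Height function]\label{height}
There are $t:X\to\Z$ and an integer $R\geq1$ such that, for all $x,y\in X$ and $i\in\Z$,
\begin{enumerate}
\item $t(o)=0$ and $t(gx)=t(x)+1$;
\item $|t(x)-t(y)|\leq R\,d(x,y)+R$;
\item if $t(x)\leq i\leq t(y)$ and $t(y)-t(x)\geq R$, then every special path between $x$ and $y$ meets $B_R(g^io)$.
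\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a projection on $A$. The group $\langle g\rangle$ acts freely on $X$, as its orbits are unbounded. Choose a set of orbit representatives containing $o$. For each representative $x$ choose $t(x)$ so that $g^{t(x)}o$ is uniformly close to $\pi(x)$, with $t(o)=0$, and extend $t$ using (1). The maps $g^i\pi g^{-i}$ are projections on $A$ with the same constant as $\pi$. So, by Lemma \ref{basic}(2), $g^{t(x)}o$ is uniformly close to $\pi(x)$ for \emph{all} $x\in X$.

Since $i\mapsto g^io$ is a quasi-geodesic, (2) follows from Lemma \ref{basic}(1) for $R$ large. For the same reason there is $C'$ such that $t$ changes by at most $C'$ at each step of a special path, and a special path from $z$ to $z'$ meets $B_{C'}(g^{t(z)}o)$ whenever $|t(z)-t(z')|\geq C'$. Take $R\geq2C'+C'd(o,go)$. A path as in (3) contains a point $z$ with $|t(z)-i|\leq C'$, and $t(z)$ differs by at least $C'$ from $t(x)$ or from $t(y)$. The corresponding subpath meets $B_{C'}(g^{t(z)}o)\subseteq B_R(g^io)$.
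\end{proof}

For $a\in G$ write $t_a(x)=t(a^{-1}x)$. Then $t_a(ao)=0$ and $t_{ag^i}=t_a-i$. Also, $t_a$ satisfies (2) and (3), with $ag^io$ in place of $g^io$.

\section{Recognizing contracting elements}\label{recog}

As $g$ is WPD, we can fix $N\in\N$ so that
$$F=\{a\in G: d(o,ao)\leq2R,\ d(g^No,ag^No)\leq2R\}$$
is finite. Put $L=N+R$, and define the \emph{half-spaces}
$$U=\{x:t(x)>0\},\qquad V=g^LU=\{x:t(x)>L\}\subsetneq U.$$
We keep track of the translates of the slab $U\setminus V$ that separate $x$ from $y$ by setting
$$W(x,y)=\{a\in G: x\notin aU,\ y\in aV\}=\{a\in G:t_a(x)\leq0,\ t_a(y)>L\}.$$
Notice that $W(bx,by)=bW(x,y)$. By Lemma \ref{height}(3), if $a\in W(x,y)$ then every special path between $x$ and $y$ meets both $B_R(ao)$ and $B_R(ag^No)$.

\begin{lemma}[Few slabs]\label{count}
There is $\kappa$ such that, for all $x,y\in X$ and $r\geq0$,
\begin{enumerate}
\item $|W(x,y)|\leq\kappa(d(x,y)+1)$;
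\item at most $\kappa(r+1)$ elements of $W(x,y)$ move $o$ by at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0,\dots,z_l$ be a special path from $x$ to $y$. To each $a\in W(x,y)$ assign indices $i,j$ with $z_i\in B_R(ao)$ and $z_j\in B_R(ag^No)$. By \eqref{qg}, $|i-j|$ is uniformly bounded. If $a$ and $b$ are assigned the same indices, then $b^{-1}a\in F$. So each value of $i$ accounts for a uniformly bounded number of elements. Now (1) follows from $l\leq\mu d(x,y)+\mu^2$. In (2) we have $z_i\in B_{r+R}(o)$, which confines $i$ to an interval of length $2\mu(r+R)+\mu^2$.
\end{proof}

\begin{prop}\label{skewer}
If $w\in G$ satisfies $wU\subseteq V$, then $w$ is weakly contracting.
\end{prop}

\begin{proof}
We have $w^{i+1}U\subseteq w^iV\subsetneq w^iU$ for all $i\in\Z$, so $w$ has infinite order. If a point $x$ were in all the $w^iU$, then $W(o,x)$ would contain all positive powers of $w$. If it were in none of them, then $W(x,go)$ would contain all negative powers. Both are excluded by Lemma \ref{count}(1), so we can define
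$$\tau(x)=\max\{i\in\Z:x\in w^iU\}.$$
Then $\tau(wx)=\tau(x)+1$, and
\begin{equation}\label{between}
\tau(x)<i<\tau(y)\ \Longrightarrow\ w^i\in W(x,y).
\end{equation}
In particular $|\tau(x)-\tau(y)|\leq\kappa(d(x,y)+1)+1$. It follows that $\tau$ is bounded on balls and that the orbits of $w$ are quasi-geodesics.

Fix $x_0\in X$. We claim that $\pi(x)=w^{\tau(x)}x_0$ is a projection on $\langle w\rangle x_0$. It moves all points of this orbit by the same distance. If $d(\pi(x),\pi(y))>d(x_0,wx_0)$ then, up to exchanging $x$ and $y$, we have $\tau(y)\geq\tau(x)+2$. By \eqref{between}, every special path between $x$ and $y$ passes within distance $R$ of $w^{\tau(x)+1}o$ and of $w^{\tau(y)-1}o$. These points lie at the fixed distances $d(x_0,wo)$ from $\pi(x)$ and $d(x_0,w^{-1}o)$ from $\pi(y)$, which proves the claim. Thus every orbit is an axis, and it is Morse by Lemma \ref{basic}.

Finally, given $r$, choose an integer $i$ with $|\tau|<i$ on $B_r(x_0)$, and put $y_0=w^{2i}x_0$. Then $\tau>i$ on $B_r(y_0)$. If $a\in G$ moves both $x_0$ and $y_0$ by at most $r$, then \eqref{between} gives $w^i\in W(ax_0,ay_0)=aW(x_0,y_0)$. This leaves finitely many choices for $a$, so $w$ is WPD.
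\end{proof}

\section{Construction of the letters}\label{letters}

If two half-trees of a tree intersect, then one of them contains the root of the other. The same is coarsely true of $bU$ and $X\setminus aU$. Set $K=2R^2+2R$.

\begin{lemma}\label{behr}
If $a,b\in G$ and $bU\not\subseteq aU$, then $t_a(bo)\leq K$ or $t_b(ao)\geq-K$.
\end{lemma}

\begin{proof}
Pick $x$ with $t_a(x)\leq0<t_b(x)$, and suppose that both inequalities fail. By Lemma \ref{height}(2), we have $t_a>R^2+R$ on $B_R(bo)$, while $t_a\leq R^2+R$ and $t_b<-R$ on $B_R(ao)$. In particular the two balls are disjoint. By Lemma \ref{height}(3), a special path that starts in either ball and ends at $x$ meets the other ball. So a special path from $ao$ to $x$ has no last point in the union of the balls, which is absurd.
\end{proof}

Next, half-spaces placed far out along different translates of the axis have bounded overlap. What matters is that the bound does not depend on how many of them there are.

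\begin{lemma}\label{overlap}
Let $\beta=2\kappa(2+3d(o,go))$, and let $h_1,\dots,h_M\in G$ lie in distinct left cosets of $\langle g\rangle$. Then there is $m\in\N$ such that each $x\in X$ satisfies $|t_{h_j}(x)|\geq4m$ for at most $\beta$ indices $j$.
\end{lemma}

\begin{proof}
Take $m$ larger than $L$ and than all $|t_{h_j}(o)|$ and $d(o,h_jo)$. For $2m\leq i<3m$, the identity $t_{hg^{\pm i}}=t_h\mp i$ gives
\begin{align*}
t_{h_j}(x)\geq4m\ &\Longrightarrow\ h_jg^i\in W(o,x),\\
t_{h_j}(x)\leq-4m\ &\Longrightarrow\ h_jg^{-i}\in W(x,o).
\end{align*}
So each index $j$ as in the statement contributes $m$ elements to $W(o,x)\cup W(x,o)$. These elements are all distinct, and they move $o$ by at most $r=m+3m\,d(o,go)$. By Lemma \ref{count}(2), the number of such indices is at most $2\kappa(r+1)/m\leq\beta$.
\end{proof}

\begin{prop}\label{schottky}
There are $M\geq1$ and $a_j,b_j,s_j\in H$, for $1\leq j\leq M$, such that the $s_j$ are all conjugate in $H$ and
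\begin{enumerate}
\item $s_ja_jU=b_jV$ for each $j$;
\item for each $u\in G$, at most $M^2/16$ pairs $(i,j)$ satisfy $ub_jU\not\subseteq a_iU$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $M\geq32\beta$. As $H$ is not virtually cyclic, it contains $h_1,\dots,h_M$ in distinct left cosets of $\langle g\rangle$. With $m$ as in Lemma \ref{overlap}, set
$$a_j=h_jg^{-4m-K},\qquad b_j=h_jg^{4m+K},\qquad s_j=b_jg^La_j^{-1}=h_jg^{8m+2K+L}h_j^{-1}.$$
Then (1) is clear. If $ub_jU\not\subseteq a_iU$, then Lemma \ref{behr}, applied to $a_i$ and $ub_j$, says that
$$t_{h_i}(ub_jo)\leq-4m\qquad\text{or}\qquad t_{h_j}(u^{-1}a_io)\geq4m.$$
For each $j$ the first alternative holds for at most $\beta$ values of $i$, and for each $i$ the second holds for at most $\beta$ values of $j$. This gives at most $2\beta M\leq M^2/16$ pairs.
\end{proof}

\section{Random walks}\label{walks}

We fix $a_j,b_j,s_j$ as in Proposition \ref{schottky}.

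\subsection{Counting brackets}

\begin{proof}[Proof of Theorem \ref{words}]
We can assume $T\geq2$ and, conjugating, $u_0=1$. If $T$ is odd, we condition on $J_T$ and absorb $s_{J_T}u_T$ into $u_{T-1}$. So it suffices to show, for $k\geq1$, that
$$w=s_{J_1}u_1\cdots s_{J_{2k}}u_{2k}$$
fails to be weakly contracting with probability at most $4^{-k}$.

Arrange the positions $1,\dots,2k$ clockwise on a circle. For distinct positions $p,q$, let
$$v_{pq}=u_ps_{J_{p+1}}u_{p+1}\cdots s_{J_{q-1}}u_{q-1}\qquad(\text{indices modulo }2k)$$
be the part of the cyclic word strictly between the letters at $p$ and $q$, read clockwise from $p$. Say that the ordered pair $(p,q)$ \emph{cancels} if $v_{pq}b_{J_q}U\not\subseteq a_{J_p}U$. If it does not cancel, then Proposition \ref{schottky}(1) gives
\begin{equation}\label{pingpong}
s_{J_p}v_{pq}\,(b_{J_q}U)\subseteq b_{J_p}V\subseteq b_{J_p}U.
\end{equation}

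Start with all positions unmatched, and repeat the following step for as long as possible. Find the least unmatched $p$ such that $(p,q)$ cancels, where $q$ is the next unmatched position clockwise. Match $p$ with $q$, writing an opening bracket at $p$ and a closing bracket at $q$. The word itself is never changed.

\smallskip
\emph{If some position stays unmatched, then $w$ is weakly contracting.} Let $p_1<\dots<p_r$ be the unmatched positions, so that $r\geq2$ is even. Then $w$ is conjugate to
$$w'=(s_{J_{p_1}}v_{p_1p_2})(s_{J_{p_2}}v_{p_2p_3})\cdots(s_{J_{p_r}}v_{p_rp_1}).$$
Since the procedure has stopped, \eqref{pingpong} applies to each factor. Applying it from right to left gives $w'bU\subseteq bV$ for $b=b_{J_{p_1}}$. By Proposition \ref{skewer}, $b^{-1}w'b$ is weakly contracting, and hence so is $w$.

\smallskip
\emph{At most $4^k$ complete matchings can arise.} Here a matching is regarded as a set of ordered pairs. Consider the moment at which $(p,q)$ is matched. The clockwise arc spanned by any earlier pair consists of positions that are already matched, so it avoids $p$ and $q$. It therefore lies either inside or outside the arc from $p$ to $q$. Thus the positions strictly between $p$ and $q$ have been matched \emph{among themselves}, and they carry a balanced string of brackets. So $q$ is the first position at which the brackets, read clockwise from $p$, balance. A complete matching is therefore determined by its set of opening brackets, which is a subset of $\{1,\dots,2k\}$.

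\smallskip
\emph{Each of them arises with probability at most $16^{-k}$.} Fix one, and list its pairs $(p_1,q_1),\dots,(p_k,q_k)$ in one order in which the procedure can produce them. It is enough to bound the probability that all these fixed pairs cancel. Reveal the variables $(J_{p_i},J_{q_i})$ for $i=1,\dots,k$ in turn. The positions strictly between $p_i$ and $q_i$ belong to earlier pairs. So $v_{p_iq_i}$ is known before the $i$-th turn, while $(J_{p_i},J_{q_i})$ is still uniform in $\{1,\dots,M\}^2$. By Proposition \ref{schottky}(2), the conditional probability that $(p_i,q_i)$ cancels is at most $1/16$.

\smallskip
Altogether, $w$ fails to be weakly contracting with probability at most $4^k\cdot16^{-k}=4^{-k}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $s_j=h_jsh_j^{-1}$ with $s,h_j\in H$, and express each of $s$, $h_j$, $h_j^{-1}$ as a product of elements of the support of $\nu$. The resulting expressions for $s_j=h_jsh_j^{-1}\prod_{i\neq j}h_ih_i^{-1}$ all have the same length $\ell$. Hence $\nu^{*\ell}$ gives positive mass to every $s_j$, and we can write
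$$\nu^{*\ell}=\theta\sigma+(1-\theta)\nu',$$
where $0<\theta<1$, $\sigma$ is the law of $s_J$ for $J$ uniform, and $\nu'$ is a probability measure.

We can thus sample $X_n$ as a product of $\lfloor n/\ell\rfloor$ independent blocks followed by fewer than $\ell$ further steps. Each block is marked with probability $\theta$; it is drawn from $\sigma$ if it is marked and from $\nu'$ otherwise. Let $T$ be the number of marked blocks. Condition on which blocks are marked, on the values of the unmarked ones, and on the final steps. Then $X_n$ has the form considered in Theorem \ref{words}. Since $T$ is binomial, we conclude that
\[
\matP[X_n\text{ is not weakly contracting}]\leq\matE\big[2^{1-T}\big]=2(1-\theta/2)^{\lfloor n/\ell\rfloor}.\qedhere
\]
\end{proof}

\end{document}
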